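\documentclass[oneside,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Multifractal analysis of Riesz products with non-integer ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Riesz product $\prod_j(1+r\cos 2\pi\lambda_jx)$, $0<r<1$, with frequencies that grow geometrically with a real ratio $\theta$ and need not divide each other. We compute its $L^q$ spectrum for all $q\ge0$ and for an interval of negative $q$, and we prove the multifractal formalism in this range. The ratio may be any algebraic number, or any real number outside a set of Hausdorff dimension zero. For such ratios we also find the dimension of the set of $x$ for which the sequence $\theta^jx$ modulo one has prescribed ergodic statistics. This extends the theorem of Besicovitch and Eggleston to bases such as $3/2$.
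\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary: 42A55; Secondary: 28A80, 11K55.

\noindent {\em Key words.} Riesz products, multifractal formalism, distribution modulo one, self-similar measures.}

\section{Introduction}

Let $\T=\R/\Z$, let $1\le\lambda_0<\lambda_1<\ldots$ be real numbers and let $0<r<1$. Put
\[
R_n(x):=\prod_{j=0}^{n-1}(1+r\cos 2\pi\lambda_jx).
\]
If $\lambda_{j+1}/\lambda_j\ge3$, the measures $R_n(x)\dd x$ converge vaguely to a measure $\mu$, the Riesz product. For integer frequencies it is a classical example of a singular probability measure on $\T$, see \cite{Z}. The multifractal analysis of $\mu$ asks for the Hausdorff dimension of the sets
\[
E_\alpha:=\Big\{x\in[0,1]:\ \lim_{\delta\to0}\frac{\log\mu([x-\delta,x+\delta])}{\log\delta}=\alpha\Big\}.
\]
The expected answer involves the $L^q$ spectrum
\begin{equation}\label{eq:tau}
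\tau(q):=\lim_{n\to\infty}-\frac1n\log_2\sum_{i=0}^{2^n-1}\mu\big([i2^{-n},(i+1)2^{-n}]\big)^q.
\end{equation}
The multifractal formalism is the assertion that $\dim E_\alpha=q\alpha-\tau(q)$ when $\alpha=\tau'(q)$. Throughout, $\dim$ denotes Hausdorff dimension and $\dim\emptyset=0$.

The dimension of $\mu$ was studied by Peyri\`ere \cite{Pe}. Fan \cite{Fan} carried out the multifractal analysis when each frequency divides the next one; see also the survey \cite{BFP}. If $\lambda_j=\theta^j$ with an integer $\theta$, the question concerns Birkhoff averages of the map $x\mapsto\theta x$ on $\T$. It then belongs to the theory that goes back to Besicovitch and Eggleston \cite{Eg}, see \cite{Bo,FFW}. For real $\theta$, products along the sequence $\theta^jx$ were considered by Fan, Saussol and Schmeling \cite{FSS}, who obtained almost everywhere results in general and finer ones for Pisot numbers. Exponential moments of lacunary sums are known to depend on the arithmetic of the frequencies, and not only on their growth \cite{AGKPR}.

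For a general ratio, $\theta^{j+1}x$ modulo one is not a function of $\theta^jx$ modulo one. Each interval of length $\theta^{-n}$ sees the remaining factors with its own phases, and one has to control these phases on a set of measure zero. As far as we know, the multifractal problem has remained open for $\theta=7/2$, say, and for every transcendental $\theta$.

We call the sequence $(\lambda_j)$ \emph{$\theta$-geometric} if $\lambda_{j+1}/\lambda_j\to\theta>1$ and if, in the case of algebraic $\theta$, it satisfies the linear recurrence given by the minimal polynomial of $\theta$. The basic example is $\lambda_j=\theta^j$. Integer examples, from some index on, are $\lfloor\theta^j\rfloor$ for transcendental $\theta$ and the trace of $\theta^j$ for a Perron number $\theta$.

We call $\theta>1$ \emph{admissible} if for every $H$ there is a constant $C$ such that, for infinitely many $n$, every $Q\in\Z[z]$ of degree at most $n$ with coefficients in $[-H,H]$ satisfies
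\[
Q(\theta)=0\quad\text{or}\quad|Q(\theta)|\ge e^{-Cn}.
\]
Every algebraic $\theta>1$ is admissible, and the numbers that are not admissible form a set of dimension zero (Lemma \ref{lem:adm}). Finally, let
\[
P(q):=\lim_{n\to\infty}\frac1n\log\lim_{T\to\infty}\frac1T\int_0^T\prod_{j<n}(1+r\cos2\pi\theta^jx)^q\dd x,
\qquad \tau_0(q):=q-1-\frac{P(q)}{\log\theta},
\]
and $\alpha_-:=1-\log_\theta(1+r)$, $\alpha_+:=1-\log_\theta(1-r)$. Our main result reads as follows.

\begin{thm}\label{thm:riesz}
Let $\theta$ be admissible and let $(\lambda_j)$ be $\theta$-geometric, with $\lambda_{j+1}/\lambda_j\ge3$. Suppose that $q\ge0$, or that $q<0$ and $\tau_0(q)<q\alpha_+$. Then the limit \eqref{eq:tau} exists and
\[
\tau(q)=\min\{\tau_0(q),\,q\alpha_-\}.
\]
If $\tau$ is differentiable at $q$ and $\alpha=\tau'(q)$, then $\dim E_\alpha=q\alpha-\tau(q)$. Moreover, for every $\alpha$ we have $\dim E_\alpha\ge\inf_{q\in\R}(q\alpha-\tau_0(q))$.
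\end{thm}

These values of $q$ form an open interval containing $[0,\infty)$. For transcendental $\theta$ one has $P(q)=\log\int_0^1(1+r\cos2\pi x)^q\dd x$, as if the factors were independent, so that all the formulas are explicit.

Theorem \ref{thm:riesz} comes from a statement on distribution modulo one, which needs no lower bound on the ratio. Let $\Omega=\T^{\{0,1,2,\ldots\}}$, let $\sigma$ be the shift on $\Omega$, and put
\[
v(t):=(\theta^jt)_{j\ge0},\qquad u(x):=(\lambda_jx)_{j\ge0}.
\]
Let $X$ be the closure of $v(\R)$ in $\Omega$. It is a compact group, and its normalized Haar measure $m$ is $\sigma$-invariant. A character of $\Omega$ is given by a polynomial $Q\in\Z[z]$, and it is trivial on $X$ exactly when $Q(\theta)=0$. Hence $X=\Omega$ for transcendental $\theta$, and $u(x)\in X$ for every $\theta$-geometric sequence. For a real function $\psi\in C(X)$ we write $S_n\psi=\sum_{j<n}\psi\circ\sigma^j$ and
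\[
P(\psi):=\lim_{n\to\infty}\frac1n\log\int e^{S_n\psi}\dd m,\qquad
\widetilde P(\psi):=\max\{P(\psi),\ \max_X\psi-\log\theta\}.
\]
The existence of the limit is shown after Lemma \ref{lem:factor}. By the Kronecker--Weyl theorem, $P(q)=P(q\psi)$ for $\psi(y)=\log(1+r\cos2\pi y_0)$. The relative entropy of a $\sigma$-invariant probability measure $\nu$ on $X$ is $I(\nu):=\sup_\psi(\int\psi\dd\nu-P(\psi))$.

\begin{thm}\label{thm:dim}
Let $\theta>1$ be admissible and let $(\lambda_j)$ be $\theta$-geometric.

\emph{(a)} For $\psi\in C(X)$ and $a\in\R$, the set $\mathcal L(\psi,a)=\{x\in[0,1]:\frac1nS_n\psi(u(x))\to a\}$ satisfies
\[
1+\inf_{q\in\R}\frac{P(q\psi)-qa}{\log\theta}\ \le\ \dim\mathcal L(\psi,a)\ \le\ \max\Big\{0,\ 1+\inf_{q\in\R}\frac{\widetilde P(q\psi)-qa}{\log\theta}\Big\}.
\]

\emph{(b)} For every ergodic $\nu$, the set of $x\in[0,1]$ such that $\frac1n\sum_{j<n}\delta_{\sigma^ju(x)}\to\nu$ has dimension
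\[
\max\Big\{0,\ 1-\frac{I(\nu)}{\log\theta}\Big\}.
\]
\end{thm}

For integer $\theta$, part (b) is Bowen's form \cite{Bo} of the Besicovitch--Eggleston theorem. Here it applies, for instance, to the sequence $(3/2)^jx$. Two explicit cases are given in Corollary \ref{cor:explicit}.

Both theorems rest on a moment estimate. It says that the mean of a product over a unit interval has the same exponential order as its mean over the whole line, whatever the phases in $X$.

\begin{thm}\label{thm:core}
Let $\theta>1$ be admissible and let $\psi\in C(X)$ satisfy
\begin{equation}\label{eq:cond}
\max_X\psi<P(\psi)+\log\theta.
\end{equation}
Put $Z_n(y)=\int_0^1e^{S_n\psi(y+v(t))}\dd t$. Then $\frac1n\log Z_n(y)\to P(\psi)$ uniformly in $y\in X$.
\end{thm}

The constant $\log\theta$ in \eqref{eq:cond} cannot be increased in general. Indeed, if $\psi$ is maximal at $0$, the interval $[0,\theta^{-n}]$ alone gives $Z_n(0)\ge\theta^{-n}e^{n\max\psi-o(n)}$.

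The one deep result that we use is Shmerkin's theorem on self-similar measures \cite{Sh}, which builds on work of Hochman \cite{Ho}. We apply it to the Fourier coefficients of the product and obtain Theorem \ref{thm:core} outside an exponentially small set of $y$. The main task is to remove this exceptional set. We do so by building a shift-invariant measure from an extremal point $y$. This way of bounding all slices from above goes back to Furstenberg \cite{Fu} and was developed by Wu \cite{Wu} and Austin \cite{Au}. We also need a bound from below for all $y$, which requires a different choice of measure.

Several questions are left open. Does Theorem \ref{thm:core} hold for every $\theta>1$? Does Theorem \ref{thm:riesz} extend to $r=1$? Is its last inequality an equality whenever the right hand side is positive? We do not prove this for $\alpha$ inside the jump of $\tau'$ at the point where $\tau_0(q)=q\alpha_-$, nor for the values of $\alpha$ that correspond to the remaining negative $q$.

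Section \ref{sec:aux} collects elementary facts about the measure $m$. In Section \ref{sec:dim} we derive Theorems \ref{thm:riesz} and \ref{thm:dim} from Theorem \ref{thm:core}. Section \ref{sec:typical} contains the second moment estimate and the proposition on which the rest depends. The lower and upper bounds in Theorem \ref{thm:core} are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Auxiliary results}\label{sec:aux}

We start with the standard description of the size of the set of admissible numbers (compare \cite{Ho}).

\begin{lem}\label{lem:adm}
Every algebraic $\theta>1$ is admissible. The set of $\theta>1$ that are not admissible has dimension zero.
\end{lem}

\begin{proof}
The first assertion is Liouville's inequality \cite[Section 1.5]{BG}. Fix $H$ and $\theta_0>1$, and suppose that $\theta\ge\theta_0$ violates the condition for this $H$. For every $C$ and all large $n$, reversing a polynomial gives $Q\in\Z[z]$ of degree at most $n$, with coefficients in $[-H,H]$, such that $|Q(0)|\ge1$ and $|Q(1/\theta)|<e^{-Cn}$. By Jensen's formula and Harnack's inequality,
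\[
|Q(z)|\ge c\min\{1,\operatorname{dist}(z,Q^{-1}(0))\}^d\qquad\text{for }|z|\le1/\theta_0,
\]
where $c,d>0$ depend only on $H$ and $\theta_0$. So $1/\theta$ lies within $O(e^{-Cn/d})$ of one of at most $n(2H+1)^{n+1}$ points. The set of such $\theta$ has dimension at most $d\log(2H+1)/C$, and $C$ is arbitrary.
\end{proof}

For algebraic $\theta$ the coordinates are not independent under $m$. We shall see that long blocks of coordinates are nearly so. The arithmetic input is a variant of Lenstra's gap principle \cite{Le}. For a block length $k$ we always write $\ell=\lceil\sqrt k\,\rceil$.

\begin{lem}\label{lem:gap}
Let $k$ be large in terms of $\theta$ and $H$. Let $Q_0,\ldots,Q_{L-1}\in\Z[z]$ have degrees less than $k-\ell$ and coefficients in $[-H,H]$. If $\sum_j\theta^{jk}Q_j(\theta)=0$, then $Q_j(\theta)=0$ for all $j$.
\end{lem}

\begin{proof}
Only algebraic $\theta$ needs an argument. Suppose that $j$ is the largest index with $\beta:=Q_j(\theta)\ne0$, and let $|\cdot|_w$ be an absolute value of $\mathbb Q(\theta)$ extending one of the usual absolute values of $\mathbb Q$. If $|\theta|_w\le1$, then $|\beta|_w\le Hk$ for archimedean $w$ and $|\beta|_w\le1$ otherwise. If $|\theta|_w>1$, we use the relation to write $\beta$ as a combination of the powers $\theta^{-i}$, $i>\ell$, with integer coefficients in $[-H,H]$. This gives $|\beta|_w\le H|\theta|_w^{-\ell}/(|\theta|_w-1)$ for archimedean $w$ and $|\beta|_w\le1$ otherwise. The product formula yields $1\le C(\theta,H)k^{\deg\theta}\theta^{-\ell}$, which fails for large $k$.
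\end{proof}

Let $\|\cdot\|$ be the distance to the nearest integer and $d_n(y,y')=\sum_{j<n}\|y_j-y'_j\|$. We denote by $\Lip_n(\Lambda)$ the class of functions $F\colon\Omega\to\R$ with $|F(y)-F(y')|\le\Lambda d_n(y,y')$. Note that
\begin{equation}\label{eq:flow}
d_n(y+v(t),y)\le\frac{\theta^n|t|}{\theta-1}.
\end{equation}
If $\psi$ is a real trigonometric polynomial on $\Omega$, there are constants $\Lambda_\psi$ and $b$ such that $S_n\psi\in\Lip_{n+b}(\Lambda_\psi)$ for all $n$. In particular $S_n\psi$ differs by $O(1)$ from a function in $\Lip_n(\Lambda_\psi)$. Let $m_k$ be the law of $(y_0,\ldots,y_{k-1})$ under $m$.

In the next lemma a weight is replaced by a comparable trigonometric polynomial, for which the integral factorizes. The same device is used for weighted Riesz products in \cite[Sections 4 and 5]{BLNT}.

\begin{lem}\label{lem:factor}
For $\ve,\Lambda_0>0$ there are $H$ and $k_0$ with the following property. Let $k\ge k_0$, $L\ge1$, $\Lambda\le\Lambda_0$ and $F\in\Lip_{kL}(\Lambda)$. Split the first $kL$ coordinates into $L$ consecutive blocks of length $k$. There is a positive trigonometric polynomial $G$ in these coordinates, of degree at most $H$ in each of them and independent of the last $\ell$ coordinates of every block, such that $|\log G-F|\le\ve\Lambda kL$. Moreover,
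\begin{equation}\label{eq:factor}
\Big|\log\int e^F\dd m-\log\int e^F\dd m_k^{\otimes L}\Big|\le2\ve\Lambda kL.
\end{equation}
\end{lem}

\begin{proof}
Let $F^\circ$ be obtained from $F$ by setting the last $\ell$ coordinates of every block equal to $0$. Then $|F-F^\circ|\le\Lambda\ell L$. Let $G$ be the convolution of $e^{F^\circ}$ with the Fej\'er kernel $K_H$ in each variable. By the Lipschitz condition and Jensen's inequality,
\[
|\log G-F^\circ|\le kL\log\int_\T e^{\Lambda\|z\|}K_H(z)\dd z\le\Lambda kL\,e^{\Lambda_0}\int_\T\|z\|K_H(z)\dd z .
\]
This gives the first claim if $H$ and then $k_0$ are large. By Lemma \ref{lem:gap}, every character occurring in $G$ has the same integral with respect to $m$ and to $m_k^{\otimes L}$. This gives \eqref{eq:factor}.
\end{proof}

For a trigonometric polynomial $\psi$, estimate \eqref{eq:factor} shows that all limit points of $\frac1n\log\int e^{S_n\psi}\dd m$ are within $o(1)$ of $\frac1k\log\int e^{S_k\psi}\dd m$ as $k\to\infty$. Thus $P(\psi)$ exists. By uniform approximation it exists for all $\psi\in C(X)$, and it is a convex and $1$-Lipschitz function of $\psi$. Another consequence is concentration of measure.

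\begin{lem}\label{lem:conc}
For $\ve,\Lambda>0$ there is $c>0$ such that for large $n$ and every $F\in\Lip_n(\Lambda)$ there is a number $M$ with $m(|F-M|>\ve n)\le e^{-cn}$.
\end{lem}

\begin{proof}
Fix a large $k$, and put $L=\lceil n/k\rceil$ and $M=\int F\dd m_k^{\otimes L}$. For $|h|\le1$, estimate \eqref{eq:factor} for $hF$ and the bounded differences inequality \cite{McD} give
\[
\log\int e^{h(F-M)}\dd m\le\frac{|h|\ve kL}4+h^2\Lambda^2k^2L .
\]
For $|h|=\min\{1,\ve/(4\Lambda^2k)\}$ the right hand side is at most $|h|\ve kL/2$. It remains to use Markov's inequality.
\end{proof}

\section{The dimension theorems as consequences of the moment estimate}\label{sec:dim}

Throughout this section we assume Theorem \ref{thm:core}. For $\psi\in C(X)$ put
\[
P^+(\psi)=\limsup_{n\to\infty}\frac1n\log\max_XZ_n,\qquad P^-(\psi)=\liminf_{n\to\infty}\frac1n\log\min_XZ_n .
\]
These are $1$-Lipschitz functions of $\psi$. Since $\int Z_n\dd m=\int e^{S_n\psi}\dd m$, we have $P^-\le P\le P^+$. We claim that
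\begin{equation}\label{eq:Pplus}
P^+(\psi)\le\widetilde P(\psi)\qquad\text{for all }\psi\in C(X).
\end{equation}
This is clear under \eqref{eq:cond}. Otherwise, let $\kappa\in(0,1]$ be the least number with $\kappa\max\psi-P(\kappa\psi)=\log\theta$. By continuity $P^+(\kappa\psi)=P(\kappa\psi)$, and so $P^+(\psi)\le P(\kappa\psi)+(1-\kappa)\max\psi=\max\psi-\log\theta$.

A \emph{cell of level $k$} is a dyadic subinterval of $[0,1]$ whose length lies in $[1/\lambda_k,2/\lambda_k)$. Let $\Phi$ be a continuous function on $X$, possibly vector valued. We use two consequences of its uniform continuity.
\begin{itemize}
\item[(C1)] The oscillation of $x\mapsto S_n\Phi(\sigma^ku(x))$ on a cell of level $k+n$ is $o(n)$, uniformly in $k$ and in the cell.
\item[(C2)] For fixed $n$, the difference $S_n\Phi(\sigma^ku(x+t/\lambda_k))-S_n\Phi(\sigma^ku(x)+v(t))$ tends to $0$ as $k\to\infty$, uniformly in $x\in\R$ and $t\in[0,2]$.
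\end{itemize}
The first holds because $\inf_j\lambda_{j+1}/\lambda_j>1$, and the second because $\lambda_{k+j}/\lambda_k\to\theta^j$.

\begin{prop}\label{prop:moments}
For every $\psi\in C(X)$,
\[
\limsup_{N\to\infty}\frac1N\log\int_0^1e^{S_N\psi(u(x))}\dd x\le\widetilde P(\psi).
\]
If \eqref{eq:cond} holds, then the limit exists and equals $P(\psi)$.
\end{prop}

\begin{proof}
Fix $\ve>0$ and a large $n$. By (C2), for $k\ge k_0$ the mean of $e^{S_n\psi(\sigma^ku(x))}$ over any cell of level $k$ lies between $e^{n(P^-(\psi)-\ve)}$ and $e^{n(P^+(\psi)+\ve)}$. Up to a bounded factor, $e^{S_N\psi(u(x))}$ is the product of these functions for $k=k_0,k_0+n,\ldots$. By (C1), at the cost of a factor $e^{\pm\ve n}$ we may replace each of them by a function that is constant on the cells of level $k+n$. We then integrate the factors one at a time, starting from the last. It follows that all limit points lie in $[P^-(\psi)-3\ve,P^+(\psi)+3\ve]$. We conclude by \eqref{eq:Pplus} and Theorem \ref{thm:core}.
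\end{proof}

All our lower bounds for dimension are instances of the next proposition. The first part of its proof is the subadditive method of Ruelle and Lanford \cite{La}.

\begin{prop}\label{prop:moran}
Let $\Phi$ be a continuous map from $X$ to a real Hilbert space $\mathcal H$, let $a\in\mathcal H$, and suppose that
\[
I:=\sup_{q\in\mathcal H}\big(\langle q,a\rangle-P(\langle q,\Phi\rangle)\big)<\log\theta.
\]
Then the set of $x\in[0,1]$ with $\frac1nS_n\Phi(u(x))\to a$ has dimension at least $1-I/\log\theta$.
\end{prop}

\begin{proof}
Fix $0<\ve<(\log\theta-I)/6$ and $\Lambda>5+I/\ve$. For $z\in\mathcal H$ put
\[
b_n(z)=\frac1n\log\int e^{-\Lambda|S_n\Phi-nz|}\dd m.
\]
Approximate $\Phi$ uniformly by trigonometric polynomials and apply \eqref{eq:factor}. This gives
\begin{equation}\label{eq:blocks}
\frac1{kL}\log\int\exp\Big(-\Lambda\sum_{j<L}|S_k\Phi\circ\sigma^{jk}-kz_j|\Big)\dd m\ \ge\ \frac1L\sum_{j<L}b_k(z_j)-o(1)
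\end{equation}
as $k\to\infty$, uniformly in $L$ and in $z_j\in\mathcal H$. Let the $z_j$ alternate between $z$ and $z'$. By the triangle inequality,
\[
\liminf_{n\to\infty}b_n\Big(\frac{z+z'}2\Big)\ge\frac{b_k(z)+b_k(z')}2-o(1).
\]
Hence $b=\lim b_n$ exists, and it is Lipschitz and concave. Choose $q$ such that $b(z)\le b(a)-\langle q,z-a\rangle$ for all $z$. The averages $\frac1nS_n\Phi$ take values in a fixed compact set. Covering it by finitely many small balls we get
\[
P(\langle q,\Phi\rangle)\le\sup_z\big(\langle q,z\rangle+b(z)\big)\le\langle q,a\rangle+b(a).
\]
Thus $b(a)\ge-I$.

Fix $k$ so large that the right hand side of \eqref{eq:blocks}, with all $z_j=a$, exceeds $-I-2\ve$. For an integer $h$ much larger than $k$ put $\psi=-\Lambda|\frac1hS_h\Phi-a|$. Splitting each sum of length $h$ into complete blocks and two short remainders, we obtain
\[
-\Lambda\sum_{j<(n+h)/k}|S_k\Phi\circ\sigma^{jk}-ka|-\frac{C\Lambda kn}h\ \le\ S_n\psi\ \le\ -\Lambda|S_n\Phi-na|+C\Lambda h,
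\]
where $C$ depends only on $\Phi$ and $a$. For large $h$ the left inequality gives $P(\psi)\ge-I-3\ve$. As $\psi\le0$, condition \eqref{eq:cond} holds. Theorem \ref{thm:core} yields $Z_n(y)\ge e^{-n(I+4\ve)}$ for all $y$ and large $n$. By the right inequality, the points $t$ with $|S_n\Phi(y+v(t))-na|>\ve n$ contribute $O(e^{-\Lambda\ve n})$ to $Z_n(y)$. Hence for large $n$ and all $y\in X$,
\[
\big|\{t\in[0,1]:|S_n\Phi(y+v(t))-na|\le\ve n\}\big|\ge e^{-n(I+5\ve)}.
\]

By (C1) and (C2), there are $n=n(\ve)$ and $k_0(\ve)$ with the following property. Every cell of level $k\ge k_0(\ve)$ contains at least $e^{n(\log\theta-I-6\ve)}$ cells of level $k+n$ on which $|S_n\Phi(\sigma^ku(x))-na|\le2\ve n$. Start from one cell and repeat this selection. Let $\ve$ tend to $0$ so slowly that always $k\ge k_0(\ve)$, and $n(\ve)=o(k)$. At every point of the resulting Cantor set the averages converge to $a$. If mass is divided equally at each step, a cell of level $k$ receives at most $e^{-k(\log\theta-I-o(1))}$, while its length is $\theta^{-k(1+o(1))}$. The mass distribution principle finishes the proof.
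\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The lower bound in (a) is Proposition \ref{prop:moran} with $\mathcal H=\R$. For the upper bound, fix $q$ and $\ve>0$. By (C1) and Proposition \ref{prop:moments}, the set where $|\frac1nS_n\psi(u(x))-a|\le\ve$ meets at most
\[
\exp\Big(n\big(\log\theta+\widetilde P(q\psi)-qa+|q|\ve+o(1)\big)\Big)
\]
cells of level $n$. Every point of $\mathcal L(\psi,a)$ lies in this set for all large $n$, and the bound follows.

For the lower bound in (b), take a dense sequence $(\psi_i)$ in the unit ball of $C(X)$. Apply Proposition \ref{prop:moran} to $\Phi=(2^{-i}\psi_i)_i$, with values in $\ell^2$, and to $a=\int\Phi\dd\nu$. Here $I\le I(\nu)$.

For the upper bound, fix $\psi$ and $\ve>0$, and put $a=\int\psi\dd\nu$ and $\psi'=\min\{\frac1kS_k\psi,a\}$. By the ergodic theorem, $a':=\int\psi'\dd\nu\ge a-\ve$ for large $k$. Moreover $P(\psi')\le P(\psi)$ and $\max\psi'\le a$, so that
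\[
\widetilde P(\psi')-a'\le\max\{P(\psi)-a,-\log\theta\}+\ve.
\]
The set in question is contained in $\mathcal L(\psi',a')$. We apply (a) with $q=1$, let $\ve\to0$ and optimize over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
We first recall the usual estimate for the measure of an interval (see \cite{Pe}). For $n>k$, the nonnegative trigonometric polynomial $R_n/R_k$ has constant term $1$ and no other frequency in $(-\lambda_k,\lambda_k)$. Testing it against Selberg's majorant and minorant \cite{Va} of an interval $J$, we see that its integral over $J$ differs from $|J|$ by at most $1/\lambda_k$. If $2/\lambda_k\le|J|<2/\lambda_{k-1}$, then $\log R_k$ has bounded oscillation on $J$, because $r<1$. Hence
\[
C^{-1}|J|R_k(x)\le\mu(J)\le C|J|R_k(x)\qquad\text{for }x\in J.
\]
Put $\psi(y)=\log(1+r\cos2\pi y_0)$. It follows that $E_\alpha=\mathcal L(\psi,(1-\alpha)\log\theta)$, and that
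\[
\tau(q)=q-1-\frac1{\log\theta}\lim_{N\to\infty}\frac1N\log\int_0^1R_N^q\dd x
\]
whenever the limit on the right exists.

If $q\psi$ satisfies \eqref{eq:cond}, this limit is $P(q\psi)$ by Proposition \ref{prop:moments}. For $q<0$, condition \eqref{eq:cond} means that $\tau_0(q)<q\alpha_+$. For $q\ge0$, it means that $\tau_0(q)<q\alpha_-$. If $q\ge0$ and the condition fails, the limit is $\widetilde P(q\psi)=q\log(1+r)-\log\theta$. Indeed, Proposition \ref{prop:moments} gives the upper bound and the interval $[0,1/\lambda_N]$ gives the lower bound. This proves the formula for $\tau$.

Theorem \ref{thm:dim}(a) now gives
\[
\inf_{q'\in\R}\big(q'\alpha-\tau_0(q')\big)\le\dim E_\alpha\le\max\{0,q\alpha-\tau(q)\}.
\]
Let $\alpha=\tau'(q)$. If $\tau(q)=\tau_0(q)$, then the concave function $\tau_0\ge\tau$ also has derivative $\alpha$ at $q$. So the infimum equals $q\alpha-\tau(q)$, which is nonnegative since $\alpha\in[\alpha_-,\alpha_+]$. Otherwise $\alpha=\alpha_-$ and $q\alpha-\tau(q)=0$. In both cases $\dim E_\alpha=q\alpha-\tau(q)$.
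\end{proof}

\begin{cor}\label{cor:explicit}
Let $\theta>1$ be admissible and transcendental, and let $\lambda_{j+1}/\lambda_j\to\theta$.

\emph{(i)} Let $g$ be a probability density on $\T$. The set of $x$ such that, for every $b$, the vectors $(\lambda_jx,\ldots,\lambda_{j+b-1}x)$ have limiting density $g^{\otimes b}$ modulo one has dimension $\max\{0,1-\int g\log_\theta g\}$.

\emph{(ii)} Let $\Gamma\subset\T$ be a closed arc of positive length. The set of $x$ such that $\lambda_jx\in\Gamma$ for a set of $j$ of density one has dimension $\max\{0,1+\log_\theta|\Gamma|\}$.
\end{cor}

\begin{proof}
Here $m$ is a product measure. For the product measure $\nu$ with marginal $g$, the variational formula for relative entropy gives $I(\nu)=\int g\log g$. This proves (i).

For (ii) let $\psi_\Gamma(y)=-\operatorname{dist}(y_0,\Gamma)$. Then $\max\psi_\Gamma=0$, and $P(q\psi_\Gamma)$ decreases to $\log|\Gamma|$ as $q\to\infty$. Our set lies in $\mathcal L(\psi_\Gamma,0)$. It contains $\mathcal L(\psi_{\Gamma'},0)$ for every closed arc $\Gamma'$ in the interior of $\Gamma$. Now apply Theorem \ref{thm:dim}(a).
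\end{proof}

\section{The second moment and the exceptional set}\label{sec:typical}

From now on $\theta$ is admissible. We need the following result of Shmerkin. It is obtained by letting $q\to\infty$ in his formula for the $L^q$ dimensions \cite[Theorem 6.2]{Sh} and using \cite[Lemma 1.7]{Sh}.

\begin{thm}[Shmerkin]\label{thm:sh}
Let $\Theta>1$, let $\zeta_0,\zeta_1,\ldots$ be i.i.d.\ random variables with values in a finite set $\mathcal A\subset\R$, and let $p=\max_a\mathbb P(\zeta_0=a)$. Suppose that for some $C$ and infinitely many $L$, distinct sequences in $\mathcal A^L$ give sums $\sum_{j<L}a_j\Theta^{-j}$ at distance at least $e^{-CL}$. Then for every $\gamma<\min\{1,\log(1/p)/\log\Theta\}$, the law of $\sum_{j\ge0}\zeta_j\Theta^{-j}$ gives mass $O(\delta^\gamma)$ to intervals of length $\delta\le1$.
\end{thm}

We use it with probabilities proportional to the squares of Fourier coefficients.

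\begin{lem}\label{lem:L2}
Let $\ve,\Lambda>0$ and let $k$ be large in terms of them. Let $F\in\Lip_k(\Lambda)$ and $F_L=\sum_{j<L}F\circ\sigma^{jk}$. Then for all large $L$,
\[
\int\Big(\int_{-2}^2e^{F_L(y+v(t))}\dd t\Big)^2\dd m(y)\le e^{\ve kL}\max\Big\{\Big(\int e^F\dd m\Big)^2,\ \theta^{-k}\int e^{2F}\dd m\Big\}^L.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:factor} with one block, we may replace $e^F$ by a polynomial $G$ such that $|\log G-F|\le\ve k/5$. It suffices to prove the bound for $G$ with $e^{o(L)}$ in place of $e^{\ve kL}$.

For $a\in\Z[\theta]$ let $\chi_a$ be the character of $X$ with $\chi_a(v(t))=e^{2\pi iat}$. On $X$ we have $G=\sum_{a\in\mathcal A}c_a\chi_a$. Here $\mathcal A$ is the set of values at $\theta$ of integer polynomials of degree less than $k-\ell$ with coefficients in $[-H,H]$. With $\Theta=\theta^k$,
\[
\prod_{j<L}G\circ\sigma^{jk}=\sum_{(a_j)\in\mathcal A^L}c_{a_0}\cdots c_{a_{L-1}}\,\chi_{\sum a_j\Theta^j}.
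\]
The frequencies on the right are distinct, by Lemma \ref{lem:gap} with $2H$ in place of $H$. Take an integrable $h\ge0$ with $h\ge1$ on $[-2,2]$ and $\operatorname{supp}\widehat h\subset[-1,1]$. Parseval's identity gives
\begin{align*}
\int\Big(\int_\R h(t)\prod_{j<L}G\big(\sigma^{jk}(y+v(t))\big)\dd t\Big)^2\dd m(y)
&=\sum_{(a_j)}\prod_{j<L}|c_{a_j}|^2\,\Big|\widehat h\Big(\sum_{j<L}a_j\Theta^j\Big)\Big|^2\\
&\le C\Big(\int G^2\dd m\Big)^L\,\mathbb P\Big(\Big|\sum_{j<L}\zeta_j\Theta^j\Big|\le1\Big),
\end{align*}
where the $\zeta_j$ are independent and $\mathbb P(\zeta_j=a)=|c_a|^2/\int G^2\dd m$. Since $G>0$, the largest of these probabilities is $p=(\int G\dd m)^2/\int G^2\dd m$.

Differences of distinct frequencies are nonzero values at $\theta$ of integer polynomials of degree less than $kL$ with coefficients in $[-2H,2H]$. So admissibility gives the separation required in Theorem \ref{thm:sh}. Reversing the order of $\zeta_0,\ldots,\zeta_{L-1}$, we bound the last probability by
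\[
\mathbb P\Big(\Big|\sum_{j\ge0}\zeta_j\Theta^{-j}\Big|\le C\Theta^{-L}\Big)\le e^{o(L)}\max\{p,\Theta^{-1}\}^L.\qedhere
\]
\end{proof}

By uniform approximation, it is enough to prove Theorem \ref{thm:core} for trigonometric polynomials. So let $\psi$ be a real trigonometric polynomial satisfying \eqref{eq:cond}. We write $P$ and $P^\pm$ for $P(\psi)$ and $P^\pm(\psi)$. Let $B_n(\Delta,R)$ be the set of $y\in X$ such that
\[
\Big|\log\int_Je^{S_n\psi(y+v(t))}\dd t-nP\Big|\ge\Delta n
\]
for some interval $J\subset[-R,R]$ of length at least $1$. This set is closed.

\begin{lem}\label{lem:small}
For $\Delta>0$ and $R\ge1$ there is $c>0$ such that $m(B_n(\Delta,R))\le e^{-cn}$ for large $n$.
\end{lem}

\begin{proof}
The integral over $[-R,R]$ has mean $e^{nP+o(n)}$, so large values are handled by Markov's inequality. For small values, note that $J$ contains one of finitely many intervals $[i/2,(i+1)/2]$. By translation invariance of $m$, it suffices to consider $Y(y)=\int_0^{1/2}e^{S_n\psi(y+v(t))}\dd t$.

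Take $F\in\Lip_k(\Lambda_\psi)$ with $F=S_k\psi+O(1)$. Then $\int e^F\dd m=e^{kP+o(k)}$, and by \eqref{eq:cond}
\[
\theta^{-k}\int e^{2F}\dd m\le\theta^{-k}e^{k\max\psi+O(1)}\int e^F\dd m\le e^{2kP+o(k)}.
\]
Since $S_n\psi=F_L+O(L+k)$ for $L=\lfloor n/k\rfloor$, and $k$ is arbitrarily large, Lemma \ref{lem:L2} gives $\int Y^2\dd m\le e^{2nP+o(n)}$. By the Paley--Zygmund inequality, $\log Y\ge nP-o(n)$ on a set of measure $e^{-o(n)}$.

Now $\log Y\in\Lip_{n+b}(\Lambda_\psi)$. By Lemma \ref{lem:conc}, $|\log Y-M|\le\Delta n/3$ outside an exponentially small set. Hence $M\ge nP-\Delta n/3-o(n)$, and $\log Y>nP-\Delta n$ outside that set.
\end{proof}

We come to the central step. Roughly, an invariant measure that is spread out along the lines $y+v(\R)$ cannot live on the exceptional sets. For $s>0$ and $F\in\Lip_n(\Lambda)$, consider the open set
\[
O_n(F)=\Big\{\xi\in X:\ F(\xi)>0\ \text{ and }\ \int_{-2}^2e^{F(\xi+v(t))}\dd t<e^{sn}\theta^{-n}\Big\}.
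\]
The quantities $D_i$ in the proof are modelled on Katok's definition of entropy \cite{Ka}.

\begin{prop}\label{prop:main}
Let $\nu$ be a $\sigma$-invariant probability measure on $X$ and let $\rho\le\nu$ be a nonzero positive measure. Let $s,\Delta>0$ and let $\mathcal N$ be an infinite set of positive integers. The following two statements cannot both hold as $n\to\infty$ in $\mathcal N$.
\begin{itemize}
\item[(A)] For every $\Lambda$, $\ \sup\{\rho(O_n(F)):F\in\Lip_n(\Lambda)\}\to0$.
\item[(B)] $\rho(X\setminus B_n(\Delta,2))\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Assume both. Write $B=B_n(\Delta/2,4)$, so that $m(B)\le e^{-cn}$ for large $n$ by Lemma \ref{lem:small}. Fix $0<\ve<\min\{s,c\}/8$. Since $S_n\psi\in\Lip_{n+b}(\Lambda_\psi)$, there is $\delta\in(0,1)$ such that for large $n$ and $y\in X$,
\begin{equation}\label{eq:robust}
\xi\in B_n(\Delta,2),\quad d_n(y,\xi)\le\delta n,\quad|t|\le2\qquad\Longrightarrow\qquad y+v(t)\in B.
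\end{equation}
Fix $\Lambda$ with $e^{-\Lambda\delta/2}\le\delta/4$. For a nonempty compact $S\subset X$ and $i=1,2$ put
\[
V^i_n(S)=\int e^{-i\Lambda d_n(y,S)}\dd m(y).
\]
By averaging over boxes of side $\delta/2$ and taking differences, the set $\{y:\|y_j\|\le\delta/2\text{ for }j<n\}$ has measure at least $(\delta/2)^n$. Hence $V^1_n(S)\ge(\delta/2)^ne^{-\Lambda\delta n/2}\ge2e^{-\Lambda\delta n}$, and therefore
\begin{equation}\label{eq:half}
\int_{\{d_n(y,S)\le\delta n\}}e^{-\Lambda d_n(y,S)}\dd m(y)\ge\frac12V^1_n(S).
\end{equation}

For rational $\gamma\in(0,\rho(X))$ let
\[
D_{i,n}(\gamma)=\frac1n\log\inf\{V^i_n(S):\rho(X\setminus S)\le\gamma\}\ \in[-2\Lambda,0].
\]
This is nonincreasing in $\gamma$. After thinning $\mathcal N$, we may assume that it converges along $\mathcal N$ for all $i$ and $\gamma$. Let $D_i$ be the supremum of the limits over $\gamma$. Fix $\gamma$ so small that, for large $n\in\mathcal N$,
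\begin{equation}\label{eq:Vlow}
V^i_n(S)\ge e^{(D_i-\ve)n}\quad\text{for }i=1,2,\qquad\text{whenever }\rho(X\setminus S)\le\gamma.
\end{equation}

\medskip\noindent
{\bf Step 1.} \emph{There are arbitrarily large $k$ and compact sets $A\subset X$ such that}
\begin{equation}\label{eq:A}
V^i_k(A)\le e^{(D_i+\ve)k}\quad(i=1,2),\qquad\sup_{j\ge0}\ \rho\{\xi:\sigma^j\xi\notin A\}\le\frac{\ve\gamma}{3\Lambda}.
\end{equation}

Let $\gamma'$ be a small rational number and $j_0$ a large integer. For large $k\in\mathcal N$ choose compact sets $A_i$ with $\rho(X\setminus A_i)\le\gamma'$ and $V^i_k(A_i)\le e^{(D_i+\ve/2)k}$. Put $A=\bigcup_{j\le j_0}\sigma^j(A_1\cap A_2)$. The measure $m$ is invariant and $d_k(\sigma^jy,\sigma^j\xi)\ge d_k(y,\xi)-j$, so $V^i_k(\sigma^jS)\le e^{2\Lambda j}V^i_k(S)$ for every $S$. This gives the first bound in \eqref{eq:A} for large $k$.

For the second, let $\bar\rho=\sum_{j\ge0}2^{-j-1}\sigma^j_*\rho\le\nu$, and let $X'$ be the set where $\mathrm d\bar\rho/\mathrm d\nu>0$. Each $\sigma^j_*\rho$ is at most $\nu|_{X'}$, and $\nu|_{X'}$ is absolutely continuous with respect to $\bar\rho$. Since $\bar\rho(X\setminus A)\le2\gamma'+2^{-j_0}$, the second bound holds for a suitable choice of $\gamma'$ and $j_0$, independent of $k$.

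\medskip\noindent
{\bf Step 2.} \emph{A product weight with small second moment.}

Fix $k$ and $A$ as in \eqref{eq:A}, with $k$ large enough for Lemma \ref{lem:L2}, and let $F=-\Lambda d_k(\cdot,A)$. For large $n\in\mathcal N$ put $L=\lfloor n/k\rfloor$ and
\[
f=e^{F_L},\qquad g(y)=\int_{-2}^2f(y+v(t))\dd t.
\]
Lemma \ref{lem:L2} and \eqref{eq:A} give
\begin{equation}\label{eq:gup}
\int g^2\dd m\le e^{4\ve n}\max\{e^{2D_1n},\ \theta^{-n}e^{D_2n}\}.
\end{equation}
We have $F_L\in\Lip_n(\Lambda)$ and $\int|F_L|\dd\rho\le\ve\gamma n/3$, so that $\rho(F_L\le-\ve n)\le\gamma/3$. Apply (A) to $F_L+\ve n$ and use (B). We find a compact set $S\subset B_n(\Delta,2)$ with $\rho(X\setminus S)\le\gamma$, on which $f\ge e^{-\ve n}$ and $g\ge e^{(s-\ve)n}\theta^{-n}$. Both $\log f$ and $\log g$ belong to $\Lip_n(\Lambda)$. Thus for all $y$,
\begin{equation}\label{eq:fg}
f(y)\ge e^{-\ve n}e^{-\Lambda d_n(y,S)},\qquad g(y)\ge e^{(s-\ve)n}\theta^{-n}e^{-\Lambda d_n(y,S)}.
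\end{equation}
By translation invariance of $m$, \eqref{eq:fg} and \eqref{eq:Vlow},
\[
\int g^2\dd m=\int_{-4}^4(4-|t|)\int f(y)f(y+v(t))\dd m(y)\dd t\ \ge\ \int fg\dd m\ \ge\ e^{(s-3\ve)n}\theta^{-n}e^{D_2n}.
\]
Since $s>7\ve$, the maximum in \eqref{eq:gup} must be its first term. Hence $\int g^2\dd m\le e^{(2D_1+4\ve)n}$.

\medskip\noindent
{\bf Step 3.} \emph{The weight charges the exceptional set.}

Using \eqref{eq:robust}, and then \eqref{eq:fg}, \eqref{eq:half} and \eqref{eq:Vlow}, we get
\[
\int_Bg\dd m=\int f(y)\,\big|\{|t|\le2:y-v(t)\in B\}\big|\dd m(y)\ge4\int_{\{d_n(y,S)\le\delta n\}}f\dd m\ge e^{(D_1-2\ve)n}.
\]
By the Cauchy--Schwarz inequality, $m(B)\ge e^{-8\ve n}$. This contradicts $m(B)\le e^{-cn}$.
\end{proof}

To apply the proposition we need a way to verify (A). In the rest of the paper cells are taken with respect to $\lambda_k=\theta^k$, and $J_k(t)$ is the half-open cell of level $k$ containing $t\in[0,1)$. Given $y\in X$, we write $\xi_k(t)=\sigma^k(y+v(t))$. Then
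\begin{equation}\label{eq:xi}
\xi_k(t')=\xi_k(t)+v(\theta^k(t'-t)).
\end{equation}

\begin{lem}\label{lem:branch}
Let $n$ be large in terms of $s$ and $\Lambda$. For every $y\in X$, $k\ge0$, $F\in\Lip_n(\Lambda)$ and every probability measure $\eta$ on $[0,1)$,
\[
\eta\big\{t:\ \xi_k(t)\in O_n(F)\ \text{ and }\ \eta(J_{k+n}(t))\le e^{-3sn}\eta(J_k(t))\big\}\le e^{-sn}.
\]
\end{lem}

\begin{proof}
Otherwise this set has measure greater than $e^{-sn}\eta(J)$ in some cell $J$ of level $k$. It then meets at least $e^{2sn}$ cells of level $k+n$ inside $J$. By \eqref{eq:flow} and \eqref{eq:xi}, we have $F(\xi_k(\cdot))\ge-2\Lambda/(\theta-1)$ on each of them. Hence for every $t\in J$,
\[
\int_{-2}^2e^{F(\xi_k(t)+v(t'))}\dd t'\ge e^{2sn}\theta^{-n}e^{-2\Lambda/(\theta-1)}\ge e^{sn}\theta^{-n}.
\]
So $\xi_k(t)\notin O_n(F)$ for all $t\in J$, which is a contradiction.
\end{proof}

\section{Lower bound in the moment estimate}\label{sec:lower}

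In this section and the next we use the local quantities
\[
W_{k,n}(t)=\theta^k\int_{J_k(t)}e^{S_n\psi(\xi_k(t'))}\dd t',\qquad
w_{k,n}(t)=\frac{\theta^k}{W_{k,n}(t)}\int_{J_{k+n}(t)}e^{S_n\psi(\xi_k(t'))}\dd t'.
\]
The values of $w_{k,n}$ on the cells of level $k+n$ inside a cell of level $k$ add up to $1$. By \eqref{eq:xi} we have $\min Z_n\le W_{k,n}\le2\max Z_n$ and
\begin{equation}\label{eq:inB}
|\log W_{k,n}(t)-nP|\ge\Delta n\quad\Longrightarrow\quad\xi_k(t)\in B_n(\Delta,2).
\end{equation}
By \eqref{eq:flow}, there is a constant $C_1=C_1(\theta,\psi)$ such that
\begin{equation}\label{eq:w}
\big|\log w_{k,n}(t)-S_n\psi(\xi_k(t))+n\log\theta+\log W_{k,n}(t)\big|\le C_1.
\end{equation}

We first show that $P^-$ cannot be slightly smaller than $P$. The measure that we construct follows the weight over a long range of scales whenever the local mass is large, and advances by a fixed number of scales otherwise.

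\begin{prop}\label{prop:gap}
It is impossible that $\max\psi-\log\theta<P^-<P$.
\end{prop}

\begin{proof}
Suppose that these inequalities hold. Put
\[
\Delta=\frac{P-P^-}2,\qquad s=\frac{P^-+\log\theta-\max\psi}7,\qquad\ve=\min\Big\{\frac\Delta7,\frac s2\Big\}.
\]
Fix an integer $n_0\ge C_1/\ve$ such that $\log\min Z_n\ge n(P^--\ve)$ for $n\ge n_0$. By \eqref{eq:w},
\begin{equation}\label{eq:wsmall}
w_{k,n}\le e^{-6sn}\qquad\text{for }n\ge n_0.
\end{equation}
There are infinitely many $N$ for which some $y=y_N$ satisfies $\log Z_N(y)\le N(P^-+\ve)$.

For such $N$ and $y$ we define a probability measure $\eta$ in steps, starting from the cell $[0,1)$ of level $0$. Suppose that mass has been assigned to a cell $J$ of level $k\le N-n_0$.
\begin{itemize}
\item If there is $n\in[n_0,N-k]$ with $\log W_{k,n}>n(P-\Delta)$ on $J$, choose such an $n$ and call the step \emph{rich}.
\item Otherwise take $n=n_0$ and call the step \emph{poor}.
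\end{itemize}
In both cases, divide the mass of $J$ among its subcells of level $k+n$ in the proportions $w_{k,n}$. We say that this step starts at $k$ and has length $n$. On reaching a level greater than $N-n_0$, spread the mass uniformly.

Each $t$ has its own sequence of steps. Let $\Sigma(t)$ be the sum of $\log W_{k,n}(t)$ over these steps, and let $T(t)$ be the total length of the rich ones. Since $P-\Delta=P^-+\Delta$,
\[
\Sigma\ge N(P^--\ve)+\Delta T-O(1).
\]
There are at most $N/n_0$ steps, so \eqref{eq:w} gives
\[
\log\frac{\mathrm d\eta}{\mathrm dt}\le S_N\psi(\xi_0(t))-\Sigma(t)+\ve N+O(1).
\]
Jensen's inequality gives $\int\big(S_N\psi(\xi_0)-\log\frac{\mathrm d\eta}{\mathrm dt}\big)\dd\eta\le\log Z_N(y)$. Together these estimates yield $\Delta\int T\dd\eta\le3\ve N+O(1)$. Thus for large $N$ we have $\int T\dd\eta\le N/2$, and the expected number of poor steps is at least $N/(3n_0)$.

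Let $\eta_k$ be the restriction of $\eta$ to the set where a poor step starts at $k$, and put
\[
\nu_N=\frac1N\sum_{k<N}(\xi_k)_*\eta,\qquad\rho_N=\frac1N\sum_{k<N}(\xi_k)_*\eta_k.
\]
Let $\mathcal N=\{2,4,8,\ldots\}$. For $n\in\mathcal N$, let $a_{n,N}$ be $n/(2N)$ times the expected number of steps of length greater than $n/2$. The total length of the steps is at most $N$, so $\sum_{n\in\mathcal N}a_{n,N}\le2$. Pass to a subsequence of $N$ along which $\nu_N\to\nu$ and $\rho_N\to\rho$ weakly, and $a_{n,N}\to a_n$ for all $n\in\mathcal N$. Then $\nu$ is invariant, $\rho\le\nu$, $\rho(X)\ge1/(3n_0)$ and $a_n\to0$.

Let $n\in\mathcal N$, $n\ge2n_0$, and suppose that a poor step starts at $k\le N-n$. Then $\log W_{k,n}\le n(P-\Delta)$, so $\xi_k(t)\in B_n(\Delta,2)$ by \eqref{eq:inB}. This set is closed, hence it carries $\rho$. This is (B).

Suppose in addition that no step of length greater than $n/2$ starts in $[k,k+n/2)$. The steps that start in this range then end by level $k+n$, and their total length is at least $n/2$. By \eqref{eq:wsmall}, $\eta(J_{k+n}(t))\le e^{-3sn}\eta(J_k(t))$. Each step of length greater than $n/2$ violates the additional assumption for at most $n/2$ values of $k$. So Lemma \ref{lem:branch} gives, for large $n$ and all $F\in\Lip_n(\Lambda)$,
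\[
\rho_N(O_n(F))\le e^{-sn}+a_{n,N}+\frac nN.
\]
As $O_n(F)$ is open, $\rho(O_n(F))\le e^{-sn}+a_n$. This is (A), and we have contradicted Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core} (lower bound)]
Put $\beta=P(\psi)+\log\theta-\max\psi>0$. The function $\kappa\mapsto P(\kappa\psi)-\kappa\max\psi$ is nonincreasing, so
\[
\max(\kappa\psi)-\log\theta\le P(\kappa\psi)-\beta\qquad\text{for }0\le\kappa\le1.
\]
By Proposition \ref{prop:gap} applied to $\kappa\psi$, the function $\kappa\mapsto P(\kappa\psi)-P^-(\kappa\psi)$ takes no value in $(0,\beta)$ on $[0,1]$. It is continuous and nonnegative, and it vanishes at $0$. Hence it vanishes at $1$.
\end{proof}

\section{Upper bound in the moment estimate}\label{sec:upper}

Here we can take for $\eta$ the normalized weight itself.

\begin{proof}[Proof of Theorem \ref{thm:core} (upper bound)]
Suppose that $P^+>P$, and put
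\[
\Delta=\frac{P^+-P}2,\qquad s=\frac{P+\log\theta-\max\psi}5.
\]
Choose a sequence of integers $N\to\infty$ and points $y=y_N$ with $\log Z_N(y)=NP^++o(N)$. Let $\eta$ have density $e^{S_N\psi(\xi_0(t))}/Z_N(y)$ on $[0,1)$.

Fix $n$. Let $\E$ denote expectation when $t$ has law $\eta$ and $k$ is independent of $t$ and uniform in $\{0,\ldots,N-n\}$. Consider
\[
U=\log\frac{\eta(J_{k+n}(t))}{\eta(J_k(t))\,w_{k,n}(t)},\qquad U'=nP^+-\log W_{k,n}(t).
\]
By \eqref{eq:w},
\[
U+U'\le\log\eta(J_{k+n}(t))-\log\eta(J_k(t))-S_n\psi(\xi_k(t))+n\log\theta+nP^++C_1.
\]
When we sum over $k$, the logarithms telescope. For $N-n<j\le N$,
\[
\log\eta(J_j(t))=S_N\psi(\xi_0(t))-N\log\theta-\log Z_N(y)+O_n(1).
\]
For $j<n$, the mean of $-\log\eta(J_j(t))$ is the entropy of a partition into at most $\theta^n$ sets, so it is $O_n(1)$. Finally, $\sum_kS_n\psi(\xi_k)=nS_N\psi(\xi_0)+O_n(1)$. Altogether,
\[
\limsup_{N\to\infty}\E(U+U')\le C_1.
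\]

We have $\E e^{-U}\le1$, so the negative part of $U$ has mean at most $1$. By the definition of $P^+$, we also have $U'\ge-o(n)$, uniformly in $N$, $k$ and $t$. Thus for large $N$ the positive parts of $U$ and $U'$ have means $o(n)$. By Markov's inequality there are numbers $a_n\to0$ such that, for each $n$ and all large $N$,
\[
U\le sn\quad\text{and}\quad U'\le\Delta n
\]
with probability at least $1-a_n$. On this event $\log W_{k,n}\ge n(P+\Delta)$, so $\xi_k(t)\in B_n(\Delta,2)$ by \eqref{eq:inB}. Moreover, by \eqref{eq:w}, for large $n$,
\[
\log\frac{\eta(J_{k+n}(t))}{\eta(J_k(t))}\le sn+n(\max\psi-\log\theta-P)+C_1\le-3sn.
\]

Let $\nu$ be a weak limit point of $\frac1N\sum_{k<N}(\xi_k)_*\eta$. It is invariant. Since $B_n(\Delta,2)$ is closed, $\nu(B_n(\Delta,2))\ge1-a_n$. Since $O_n(F)$ is open, Lemma \ref{lem:branch} gives $\nu(O_n(F))\le e^{-sn}+a_n$ for large $n$ and all $F\in\Lip_n(\Lambda)$. This contradicts Proposition \ref{prop:main} with $\rho=\nu$. Hence $P^+=P$, and the proof is complete.
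\end{proof}

\begin{remark}
The argument gives no rate of convergence in Theorem \ref{thm:core}. Admissibility is used only to check the separation hypothesis of Theorem \ref{thm:sh} in the proof of Lemma \ref{lem:L2}. If that theorem remains true when the sums are only assumed to be distinct, then all our results hold for every $\theta>1$.
\end{remark}

\end{document}
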